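\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of global attraction to solitary waves for the
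Klein--Gordon field coupled to several nonlinear oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A.\,I.~Komech and A.\,A.~Komech proved that the solitary waves attract, in local
energy seminorms, all finite energy solutions of the one-dimensional
Klein--Gordon equation coupled to finitely many strictly nonlinear polynomial
oscillators placed close enough to one another. We give a short self-contained
proof of this theorem, under a weaker restriction on the distances.

The only dispersive estimate that we need comes from the momentum balance on a
half-line: the momentum is bounded, while its flux is positive definite on the
frequencies $\abs{\omega}>m$. This estimate confines the spectrum of the
\emph{omega-limit trajectories}, which the Titchmarsh convolution theorem then
reduces to one point. Carried along the characteristics, the same estimate gives
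the convergence in local energy seminorms.
\end{abstract}

\section{Introduction}

The study of global attraction to solitary waves in $\mathbf{U}(1)$-invariant
dispersive systems began with the papers \cite{K03,KK07} on the Klein--Gordon
field coupled to one nonlinear oscillator. In \cite{KK10}, Komech and Komech
treated $N$ oscillators attached at points $X_1<\dots<X_N$:
\begin{equation}\label{kg}
\ddot\psi=\psi''-m^2\psi+\sum_{J=1}^N\delta(x-X_J)F_J(\psi(X_J,t)),
\qquad x,t\in\R.
\end{equation}
Here $m>0$, the field $\psi$ is complex-valued, $\dot\psi=\p_t\psi$,
$\psi'=\p_x\psi$, and the equation holds in distributions. For strictly
nonlinear polynomial forces $F_J$ and short gaps $X_{J+1}-X_J$, they showed that
every finite energy solution approaches the set of solitary waves
$\phi(x)e^{-i\omega t}$ in local energy seminorms. Related results concern the
mean field interaction \cite{KK09}, the point interaction in three dimensions
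\cite{Kop}, and solutions with compact spectrum \cite{C21}; see also the surveys
\cite{KK08,CKK}.

Most of the proof in \cite{KK10} is spent on constructing omega-limit
trajectories and bounding their time spectrum. A free wave is subtracted from the
solution, and the remainder is represented through boundary values of its
Fourier--Laplace transform in the space of quasimeasures. Absolute continuity of
the spectrum at high frequencies is proved at the outer oscillators and then
propagated through the nonlinearities. After this a second dispersive component
is removed, and what is left is shown to be compact. A shorter route, which takes
limits of the solution itself and avoids quasimeasures, was found in \cite{KK09}
for the mean field model. It keeps the first splitting and the Fourier--Laplace
analysis, and it gives convergence only in a topology weaker than that of the
local energy.

In this paper we prove the full theorem of \cite{KK10} without these splittings
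and representations. We use neither quasimeasures, nor complex frequencies, nor
the local energy decay for the free equation. Apart from standard facts on
Fourier analysis and the linear wave equation, the only result that we quote is
the Titchmarsh convolution theorem.

\medskip

The argument runs as follows. To the right of $X_N$, a time convolution
$u=\rho*\psi$ solves the free equation. The momentum of $u$ on a half-line
$(x,\infty)$ is bounded by the energy, and hence so are the time integrals of its
flux
\[
\abs{\dot u}^2-m^2\abs{u}^2+\abs{u'}^2 .
\]
If $\rho$ removes the frequencies in a neighborhood of $[-m,m]$, the integrated
flux is positive definite, so $u(x,\cdot)$ is square integrable. The same holds
to the left of $X_1$. Thus, outside $(X_1,X_N)$, any locally uniform limit of
distant time shifts of $\psi$ has its spectrum in $[-m,m]$. Between the
oscillators we make no spectral estimates on $\psi$ and work only with the limit.
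Uniqueness for two linear problems gives inclusions between the spectra at
neighboring oscillators, and by the Titchmarsh theorem these leave room for only
one frequency. Finally, each characteristic leaves $[X_1,X_N]$ in bounded time,
so the exterior estimate improves the locally uniform convergence to convergence
in local energy.

The use of omega-limit trajectories and of the Titchmarsh theorem is due to
\cite{K03,KK07}. The idea of following the growth of the spectrum along the chain
of oscillators is taken from \cite{KK10}, and Section~\ref{sect-spectral} is a
streamlined form of that argument. The momentum identity is the classical
multiplier identity of Rellich and Morawetz \cite{Rel,Mor}, which also underlies
the virial estimates of \cite{KMM}. For time-periodic solutions, the integrated
flux is the Hamiltonian of the evolution in $x$, and its definiteness on the
oscillatory modes is used in the theory of breathers; see, e.g., \cite{GGSZ}.
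Exchanging the roles of $x$ and $t$ is a standard device for one-dimensional
waves. Our contribution is to apply the momentum identity to time convolutions
of the solution, and to observe that this one estimate replaces all the
dispersive analysis of \cite{KK10}.

\medskip

Section~\ref{sect-results} contains the statements. The flux estimate is proved
in Section~\ref{sect-flux}. Omega-limit trajectories are constructed in
Section~\ref{sect-compact} and identified with solitary waves in
Section~\ref{sect-spectral}. Section~\ref{sect-energy} completes the proof.
Appendix~\ref{sect-existence} gives a proof of global well-posedness.

\section{Main results}\label{sect-results}

\subsection*{Model}

Throughout the paper the oscillators are polynomial and strictly nonlinear.

\begin{assumption}\label{ass-f}
For $1\le J\le N$, we have $F_J=-\nabla U_J$ (the gradient in
$\mathbb{C}\cong\R^2$), where
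\[
U_J(z)=\sum_{n=0}^{p_J}c_{J,n}\abs{z}^{2n},
\qquad c_{J,n}\in\R,\quad c_{J,p_J}>0,\quad p_J\ge2 .
\]
\end{assumption}

\begin{definition}
The phase space is $\E=H^1(\R)\oplus L^2(\R)$, with
\[
\norm{(\psi_0,\psi_1)}_\E^2
=\int_\R\big(\abs{\psi_1}^2+\abs{\psi_0'}^2+m^2\abs{\psi_0}^2\big)\,dx .
\]
The local energy seminorm $\norm{\cdot}_{\E,R}$ is obtained by integrating over
$(-R,R)$ only. We set
$\dist(\Psi,\Phi)=\sum_{R=1}^\infty2^{-R}\norm{\Psi-\Phi}_{\E,R}$.
\end{definition}

\subsection*{Global well-posedness}

We write $\Psi(t)=(\psi(\cdot,t),\dot\psi(\cdot,t))$.

\begin{theorem}\label{thm-wp}
Under Assumption~\ref{ass-f}, for each $\Psi_0\in\E$ equation \eqref{kg} has
exactly one solution with $\Psi\in C(\R,\E)$ and $\Psi(0)=\Psi_0$. It satisfies
\begin{equation}\label{apriori}
E:=\sup_{t\in\R}\norm{\Psi(t)}_\E<\infty .
\end{equation}
\end{theorem}

This is known from \cite{KK07,KK10}; a proof is included in
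Appendix~\ref{sect-existence}.

\subsection*{Solitary waves and the main theorem}

\begin{definition}
A \emph{solitary wave} is a solution $\phi(x)e^{-i\omega t}$ of \eqref{kg} with
$\omega\in\R$ and $\phi\in H^1(\R)$, possibly $\phi=0$. The set of the
corresponding states $(\phi,-i\omega\phi)\in\E$ is denoted by $\bS$.
\end{definition}

Put
\begin{equation}\label{def-lambda}
\lambda_J=m\,\min\Big(\prod_{l=1}^{J}(2p_l-1),\ \prod_{l=J+1}^{N}(2p_l-1)\Big),
\qquad 0\le J\le N .
\end{equation}
Empty products equal $1$, so $\lambda_0=\lambda_N=m$.

\begin{assumption}\label{ass-gap}
For $1\le J\le N-1$,
\[
\lambda_J<\sqrt{\frac{\pi^2}{(X_{J+1}-X_J)^2}+m^2}.
\]
\end{assumption}

\begin{theorem}[Main Theorem]\label{thm-main}
Under Assumptions~\ref{ass-f} and~\ref{ass-gap}, every solution
$\Psi\in C(\R,\E)$ of \eqref{kg} satisfies
\[
\lim_{t\to\pm\infty}\dist(\Psi(t),\bS)=0 .
\]
\end{theorem}

\begin{remark}
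The main theorem of \cite{KK10} is the same statement with $\lambda_J$ replaced
in Assumption~\ref{ass-gap} by
\[
\Lambda=\max_{1\le J\le N}(2p_J-1)\min(\mu_J,\mu_J'),
\qquad
\mu_J=m\prod_{l<J}(2p_l-1),\quad \mu_J'=m\prod_{l>J}(2p_l-1).
\]
Since $\lambda_J=\min\big((2p_J-1)\mu_J,\mu_J'\big)\le\Lambda$, it is contained
in Theorem~\ref{thm-main}. For three cubic oscillators, for instance,
$\lambda_1=\lambda_2=3m$ while $\Lambda=9m$. The examples in
\cite[Section~8]{KK10} show that neither the strict nonlinearity nor a
restriction on the gaps can be omitted.
\end{remark}

From now on we fix a solution $\psi$; constants may depend on $m$ and $E$.

\section{Momentum flux at high frequencies}\label{sect-flux}

\subsection*{Convolution in time}

For $f\in C_b(\R)$, let $\hat f(\omega)=\int e^{i\omega t}f(t)\,dt$ in the sense
of distributions, and let $\Spec f=\supp\hat f$. For a closed set $K\subset\R$,
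the definition of the support says that
\begin{equation}\label{filter}
\Spec f\subset K
\quad\Longleftrightarrow\quad
\rho*f=0\ \text{ whenever }\ \hat\rho\in C_0^\infty(\R\setminus K).
\end{equation}
Functions of $(x,t)$ are always convolved in $t$ only. The oscillators divide the
line into the intervals
\[
I_0=(-\infty,X_1],\qquad I_J=[X_J,X_{J+1}]\quad(1\le J\le N-1),
\qquad I_N=[X_N,\infty).
\]
Suppose that $v\in C(\R^2)$, $\sup_t\norm{v(\cdot,t)}_{H^1}<\infty$, and
\begin{equation}\label{linear}
\ddot v=v''-m^2v+\sum_J\delta(x-X_J)f_J(t),\qquad f_J\in C_b(\R).
\end{equation}
Let $u=\rho*v$ with $\rho$ in the Schwartz space $\mathscr S(\R)$. All the
derivatives $\p_t^nu=\rho^{(n)}*v$ belong to $C_b(\R,H^1)$, and \eqref{linear}
gives
\begin{equation}\label{jump}
u''=\ddot u+m^2u\quad\text{inside each }I_J,
\qquad
u'(X_J+0,\cdot)-u'(X_J-0,\cdot)=-\rho*f_J .
\end{equation}
In particular, $u$ is smooth on each $I_J\times\R$ and belongs to
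$C^\infty(\R,H^2(I_J))$, with bounded derivatives. This justifies the
calculations below.

\subsection*{The flux estimate}

The next lemma takes the place of the absolute continuity results of
\cite[Section~5]{KK10}.

\begin{lemma}\label{lem-flux}
Let $\nu>m$, let $\rho\in\mathscr S(\R)$ satisfy $\hat\rho=0$ on $[-\nu,\nu]$,
and let $u=\rho*\psi$. Then
\[
\int_\R\big(\abs{u}^2+\abs{\dot u}^2+\abs{u'}^2\big)(x,t)\,dt
\le C_\nu\norm{\rho}_{L^1}^2,
\qquad x\notin[X_1,X_N],
\]
where $C_\nu$ does not depend on $x$ or $\rho$.
\end{lemma}

\begin{proof}
By symmetry and homogeneity we may take $x>X_N$ and $\norm{\rho}_{L^1}=1$.
Then $\norm{(u,\dot u)}_\E\le E$ for all $t$, so the momentum
\[
P(t)=2\Re\int_x^\infty\dot u\,\overline{u'}\,dy
\]
satisfies $\abs{P}\le E^2$. By \eqref{jump},
$2\,\p_t\Re(\dot u\,\overline{u'})=\p_y(\abs{\dot u}^2-m^2\abs{u}^2+\abs{u'}^2)$,
and therefore
\begin{equation}\label{momentum}
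\big(\abs{\dot u}^2-m^2\abs{u}^2+\abs{u'}^2\big)(x,t)=-\dot P(t).
\end{equation}
Fix a real $\eta\in\mathscr S(\R)$ with $\eta(0)=1$ and
$\supp\hat\eta\subset\{\abs{\omega}\le(\nu-m)/2\}$. For $0<\varepsilon\le1$, put
$\eta_\varepsilon(t)=\eta(\varepsilon t)$ and $w(t)=\eta_\varepsilon(t)u(x,t)$.
We multiply \eqref{momentum} by $\eta_\varepsilon^2$ and integrate by parts in
$t$:
\[
\int_\R\big(\abs{\dot w}^2-m^2\abs{w}^2+\eta_\varepsilon^2\abs{u'}^2\big)\,dt
=\int_\R\big(2\eta_\varepsilon\dot\eta_\varepsilon P
-\eta_\varepsilon\ddot\eta_\varepsilon\abs{u}^2\big)\,dt .
\]
The right-hand side is bounded uniformly in $\varepsilon$, $x$ and $\rho$, since
$P$ and $u$ are uniformly bounded and
$\norm{\dot\eta_\varepsilon}_{L^1}+\norm{\ddot\eta_\varepsilon}_{L^1}
\le\norm{\dot\eta}_{L^1}+\norm{\ddot\eta}_{L^1}$.
On the left, $\hat w$ vanishes for $\abs{\omega}<(\nu+m)/2$, so the Plancherel
theorem gives $\norm{\dot w}_{L^2}\ge\frac{\nu+m}{2}\norm{w}_{L^2}$. As
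$\frac{\nu+m}2>m$, we obtain
\[
\int_\R\big(\abs{w}^2+\abs{\dot w}^2+\eta_\varepsilon^2\abs{u'}^2\big)\,dt
\le C_\nu .
\]
Now let $\varepsilon\to0$ and apply the Fatou lemma.
\end{proof}

Fix $\zeta\in\mathscr S(\R)$ with $\hat\zeta=1$ on $[-2m,2m]$. The functions
$\zeta_n(t)=n\zeta(nt)$, $n\ge1$, form an approximate identity.

\begin{corollary}\label{cor-flux}
For $R>X_N$, we have $\psi-\zeta*\psi\in H^1\big((R,R+1)\times\R\big)$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem-flux} applies to $\rho=\zeta_n-\zeta$, with $\nu=2m$ and
$\norm{\rho}_{L^1}\le2\norm{\zeta}_{L^1}$. Thus the functions
$\zeta_n*\psi-\zeta*\psi$ are bounded in $H^1((R,R+1)\times\R)$, and they
converge to $\psi-\zeta*\psi$ locally uniformly.
\end{proof}

\section{Compactness}\label{sect-compact}

\begin{proposition}\label{prop-limit}
Any sequence of times with $\abs{s_j}\to\infty$ has a subsequence along which
\begin{equation}\label{limit}
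\psi(x,t+s_j)\to\beta(x,t)\qquad\text{locally uniformly in }\R^2 .
\end{equation}
Any such limit $\beta$ solves \eqref{kg}, satisfies
$\sup_t\norm{\beta(\cdot,t)}_{H^1}<\infty$, and
\begin{equation}\label{exterior}
\Spec\beta(x,\cdot)\subset[-m,m],\qquad x\in I_0\cup I_N .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{apriori} and the inequality
$\norm{f}_{L^\infty}^2\le\norm{f}_{L^2}\norm{f'}_{L^2}$, the function $\psi$ is
bounded and
\[
\abs{\psi(x,t)-\psi(y,t)}^2\le E^2\abs{x-y},
\qquad
\abs{\psi(x,t)-\psi(x,s)}^2\le2E^2\abs{t-s}.
\]
The Arzel\`a--Ascoli theorem gives \eqref{limit}, and both the equation and the
$H^1$ bound pass to the limit. Let $\hat\rho\in C_0^\infty(\R\setminus[-m,m])$
and $x\notin[X_1,X_N]$. By Lemma~\ref{lem-flux}, for each $T>0$,
\[
\int_{-T}^T\abs{\rho*\beta(x,t)}^2\,dt
=\lim_{j\to\infty}\int_{s_j-T}^{s_j+T}\abs{\rho*\psi(x,t)}^2\,dt=0 .
\]
By continuity, $\rho*\beta$ vanishes at $x=X_1$ and $x=X_N$ as well. Now
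\eqref{exterior} follows from \eqref{filter}.
\end{proof}

As in \cite{KK07,KK10}, the limits in \eqref{limit} are called
\emph{omega-limit trajectories}.

\section{Nonlinear spectral analysis}\label{sect-spectral}

Let $\beta$ be an omega-limit trajectory. We consider the spectra of the
oscillators, of the forces, and of the field on the intervals:
\[
\Sigma_J=\Spec\beta(X_J,\cdot),
\qquad
G_J=\Spec F_J(\beta(X_J,\cdot)),
\qquad
K_J=\overline{\bigcup_{x\in I_J}\Spec\beta(x,\cdot)} .
\]
The first two are defined for $1\le J\le N$, and the third for $0\le J\le N$.
Clearly $\Sigma_J\subset K_{J-1}\cap K_J$. We also set
$\Sigma_0=\Sigma_{N+1}=\emptyset$.

\subsection*{Bounds for the spectrum}

The Titchmarsh convolution theorem (\cite{Tit}; see \cite[Theorem~4.3.3]{Hor})
states that any nonzero compactly supported distributions $f,g$ on $\R$ satisfy
\[
\conv\supp(f*g)=\conv\supp f+\conv\supp g,
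\]
where $\conv$ denotes the convex hull.

\begin{lemma}\label{lem-inflation}
If $\Sigma_J=\emptyset$, then $G_J=\emptyset$. If $\conv\Sigma_J=[a,b]$, then
\[
G_J\subset\big[a-(p_J-1)(b-a),\ b+(p_J-1)(b-a)\big],
\]
and for $a<b$ both endpoints of this interval belong to $G_J$.
\end{lemma}

\begin{proof}
Let $f=\beta(X_J,\cdot)$, so that
$F_J(f)=-\sum_{n=1}^{p_J}2nc_{J,n}f^n\bar f^{\,n-1}$. The first claim is clear.
Since $\Spec\bar f=-\Spec f$, the Titchmarsh theorem gives
\[
\conv\Spec\big(f^n\bar f^{\,n-1}\big)=\big[a-(n-1)(b-a),\ b+(n-1)(b-a)\big].
\]
These intervals are nested. If $a<b$, the endpoints of the largest one lie
outside all the others, and so they cannot be cancelled.
\end{proof}

\begin{lemma}\label{lem-cauchy}
For $1\le J\le N$, each of the sets $K_{J-1}$, $K_J$, $G_J$ is contained in the
union of the other two.
\end{lemma}

\begin{proof}
Let $\rho\in\mathscr S(\R)$ and $u=\rho*\beta$. By \eqref{filter}, it is enough
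to check that any two of the statements
\[
u=0\ \text{ on }I_{J-1}\times\R,
\qquad
u=0\ \text{ on }I_J\times\R,
\qquad
\rho*F_J(\beta(X_J,\cdot))=0
\]
imply the remaining one. The first two imply the third by the jump condition in
\eqref{jump}. If the third holds and $u$ vanishes on one of the two intervals,
then on the other one $u$ solves $u''=\ddot u+m^2u$ with $u=u'=0$ at $x=X_J$.
This is a Cauchy problem for a linear wave equation with $x$ in the role of time,
so $u=0$ there by uniqueness.
\end{proof}

\begin{corollary}\label{cor-bound}
$K_J\subset[-\lambda_J,\lambda_J]$ for $0\le J\le N$.
\end{corollary}

\begin{proof}
If one of $K_{J-1}$, $K_J$ lies in $[-\mu,\mu]$, then so does $\Sigma_J$. By
Lemmas~\ref{lem-inflation} and~\ref{lem-cauchy}, the other one then lies in
$[-(2p_J-1)\mu,(2p_J-1)\mu]$. It remains to iterate, starting from $K_0$ or from
$K_N$, both of which lie in $[-m,m]$ by \eqref{exterior}.
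\end{proof}

Assumption~\ref{ass-gap} is used only in the following lemma.

\begin{lemma}\label{lem-dirichlet}
$K_J=\Sigma_J\cup\Sigma_{J+1}$ for $0\le J\le N$.
\end{lemma}

\begin{proof}
Let $\hat\rho\in C_0^\infty(\R\setminus(\Sigma_J\cup\Sigma_{J+1}))$. By
\eqref{filter}, we have to show that $u=\rho*\beta$ vanishes on $I_J\times\R$.
There $u$ solves the free Klein--Gordon equation, and it is zero at the finite
endpoints of $I_J$. Let $X$ be such an endpoint, and expand
$u(\cdot,t)\in H^2(I_J)\cap H_0^1(I_J)$ in the functions $\sin k(x-X)$. If $I_J$
is bounded, this is the sine series, with $k=\pi n/\abs{I_J}$, $n\ge1$. If $I_J$
is a half-line, it is the $L^2$ sine transform, with $k>0$. The coefficients have
the form
\[
A_+(k)e^{-i\Omega(k)t}+A_-(k)e^{i\Omega(k)t},
\qquad
\Omega(k)=\sqrt{k^2+m^2}>\lambda_J .
\]
The inequality holds by Assumption~\ref{ass-gap} in the first case, and because
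$\lambda_0=\lambda_N=m$ in the second. For every
$\hat\sigma\in C_0^\infty(\R\setminus[-\lambda_J,\lambda_J])$,
Corollary~\ref{cor-bound} gives $\sigma*u=0$ on $I_J\times\R$, that is,
$\hat\sigma(\pm\Omega)A_\pm=0$. Hence $A_\pm=0$ as elements of $\ell^2$ or of
$L^2(0,\infty)$, and $u=0$ on $I_J\times\R$.
\end{proof}

\subsection*{Reduction to one frequency}

\begin{proposition}\label{prop-soliton}
Every omega-limit trajectory is a solitary wave $\phi(x)e^{-i\omega t}$ with
$\abs{\omega}\le m$.
\end{proposition}

\begin{proof}
The sets $\Sigma_J$ are compact by Corollary~\ref{cor-bound}, and
Lemmas~\ref{lem-cauchy} and~\ref{lem-dirichlet} give
\begin{equation}\label{three}
G_J\subset\Sigma_{J-1}\cup\Sigma_J\cup\Sigma_{J+1},\qquad 1\le J\le N .
\end{equation}
Suppose that, for some $1\le J\le N$,
\begin{equation}\label{growth}
\Sigma_J\ \text{ has at least two points and }\ \Sigma_{J-1}\subset\conv\Sigma_J .
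\end{equation}
By Lemma~\ref{lem-inflation}, $G_J$ has a point strictly to the left of
$\conv\Sigma_J$ and a point strictly to the right of it. By \eqref{three}, both
belong to $\Sigma_{J+1}$, so \eqref{growth} holds for $J+1$. Repeating this step,
we contradict $\Sigma_{N+1}=\emptyset$. In particular, \eqref{growth} fails for
$J=1$. Since $\Sigma_0=\emptyset$, this means that
$K_0=\Sigma_1\subset\{\omega\}$ for some $\omega\in[-m,m]$.

If $K_{J-1}\subset\{\omega\}$, then $\Sigma_J\subset\{\omega\}$, hence
$G_J\subset\{\omega\}$ by Lemma~\ref{lem-inflation}, and $K_J\subset\{\omega\}$
by Lemma~\ref{lem-cauchy}. Thus $\Spec\beta(x,\cdot)\subset\{\omega\}$ for all
$x$. Then $e^{i\omega t}\beta(x,t)$ is a bounded polynomial in $t$, so it equals
$\phi(x):=\beta(x,0)$, and $\phi\in H^1(\R)$ by Proposition~\ref{prop-limit}.
\end{proof}

\section{Convergence in local energy seminorms}\label{sect-energy}

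\begin{proposition}\label{prop-energy}
Let \eqref{limit} hold, and write $\beta=\phi(x)e^{-i\omega t}$ as in
Proposition~\ref{prop-soliton}. Then
$\norm{\Psi(s_j)-(\phi,-i\omega\phi)}_{\E,R}\to0$ for every $R>0$.
\end{proposition}

\begin{proof}
We may take $R>\max_J\abs{X_J}$. The functions
$v_j(x,t)=\psi(x,t+s_j)-\beta(x,t)$ are uniformly bounded, satisfy
$(v_j,\dot v_j)\in C_b(\R,\E)$, and solve \eqref{linear} with the forces
\[
f_{J,j}(t)=F_J(\psi(X_J,t+s_j))-F_J(\beta(X_J,t)).
\]
Both $v_j$ and $f_{J,j}$ tend to zero locally uniformly.

\smallskip\noindent
{\bf Step 1: An exterior rectangle.}\quad
We claim that $v_j\to0$ in $H^1(Q)$, where $Q=(R,R+1)\times(-2R-1,2R+1)$. Since
$\zeta*\beta=\hat\zeta(\omega)\beta=\beta$, we have
\[
v_j(x,t)=(\psi-\zeta*\psi)(x,t+s_j)+w_j(x,t),\qquad w_j=\zeta*v_j .
\]
The first term tends to zero in $H^1(Q)$ by Corollary~\ref{cor-flux}. The
functions $w_j$, $\dot w_j=\dot\zeta*v_j$ and $w_j''=(\ddot\zeta+m^2\zeta)*v_j$
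tend to zero uniformly on $Q$. So does $w_j'$, because
$\sup_Q\abs{w_j'}\le2\sup_Q\abs{w_j}+\sup_Q\abs{w_j''}$. This proves the claim.

\smallskip\noindent
{\bf Step 2: Characteristics.}\quad
Put $h_j^\pm=v_j'\mp\dot v_j$. Equation \eqref{linear} reads
\[
(\p_x\pm\p_t)h_j^\pm=m^2v_j-\sum_J\delta(x-X_J)f_{J,j}.
\]
Integrating it along the characteristics through $(x,0)$, we get
\begin{equation}\label{char}
h_j^\pm(x,0)=h_j^\pm\big(y,\pm(y-x)\big)
-m^2\int_x^yv_j\big(z,\pm(z-x)\big)\,dz
+\sum_{X_J>x}f_{J,j}\big(\pm(X_J-x)\big)
\end{equation}
for almost all $(x,y)\in B:=(-R,R)\times(R,R+1)$. Indeed, by \eqref{jump} this
identity holds for the piecewise smooth functions $\zeta_n*v_j$, with the forces
$\zeta_n*f_{J,j}$. Each term converges in $L^2(B)$ as $n\to\infty$, since the
substitution $(x,y)\mapsto(y,\pm(y-x))$ preserves area and maps $B$ into $Q$.

Now let $j\to\infty$. The first term on the right of \eqref{char} tends to zero
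in $L^2(B)$ by Step~1, and the other two tend to zero uniformly. The left-hand
side does not depend on $y$, so $h_j^\pm(\cdot,0)\to0$ in $L^2(-R,R)$. Thus
$v_j'$ and $\dot v_j$, as well as $v_j$, tend to zero in $L^2(-R,R)$ at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Propositions~\ref{prop-limit}, \ref{prop-soliton} and~\ref{prop-energy}, any
sequence with $\abs{s_j}\to\infty$ has a subsequence along which $\Psi(s_j)$
converges to a point of $\bS$ in every local energy seminorm. By \eqref{apriori},
it converges in the metric $\dist$. Hence $\dist(\Psi(t),\bS)\to0$ as
$\abs{t}\to\infty$.
\end{proof}

\appendix

\section{Global well-posedness}\label{sect-existence}

We prove Theorem~\ref{thm-wp}. Let $\Psi_0=(\psi_0,\psi_1)$, $0<T\le1$, and
$Y=C([0,T],H^1)\cap C^1([0,T],L^2)$. For $\psi\in Y$, write
$z_J(t)=\psi(X_J,t)$ and $f_J=F_J(z_J)$. By the d'Alembert formula, the Cauchy
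problem for \eqref{kg} in $Y$ is equivalent to
\begin{equation}\label{dalembert}
\begin{split}
\psi(x,t)={}&\frac{\psi_0(x-t)+\psi_0(x+t)}2+\frac12\int_{x-t}^{x+t}\psi_1(y)\,dy\\
&-\frac{m^2}2\int_0^t\!\!\int_{\abs{y-x}<t-s}\psi(y,s)\,dy\,ds
+\frac12\sum_J\int_0^{(t-\abs{x-X_J})_+}f_J(s)\,ds .
\end{split}
\end{equation}
Differentiation shows that the two terms in the second line belong to $Y$, with
norms at most $CT\sup_t\norm{\psi(\cdot,t)}_{L^2}$ and
$C\sqrt T\sum_J\sup_t\abs{f_J(t)}$, respectively. These terms are linear in
$\psi$ and in $f_J$, the functions $F_J$ are locally Lipschitz, and
$H^1(\R)\subset L^\infty(\R)$. So the contraction principle gives a unique
solution in $Y$, with $T$ depending only on an upper bound for
$\norm{\Psi_0}_\E$.

For fixed $x$, the first line on the right of \eqref{dalembert} belongs to
$H^1(0,T)$, and the second is Lipschitz in $t$. Hence $z_J\in H^1(0,T)$. Let
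$\rho_n$ be smooth mollifiers with supports shrinking to $0$, and let
$u=\rho_n*\psi$. On compact subintervals of $(0,T)$, for large $n$, we pair the
equation for $u$ with $\dot u\in H^1(\R)$ and find
\[
\frac{d}{dt}\,\frac12\norm{(u,\dot u)}_\E^2
=\sum_J\Re\big[(\rho_n*f_J)\,\overline{\rho_n*\dot z_J}\,\big].
\]
As $n\to\infty$, the right-hand side converges in $L^1_{\rm loc}(0,T)$ to
$\sum_J\Re[F_J(z_J)\overline{\dot z_J}]=-\frac{d}{dt}\sum_JU_J(z_J)$. Therefore
the energy
\[
\frac12\norm{\Psi(t)}_\E^2+\sum_JU_J(\psi(X_J,t))
\]
is constant. The potentials $U_J$ are bounded below, so the energy controls
$\norm{\Psi(t)}_\E$, and the solution extends to all $t\ge0$ with a uniform
bound. Time reversal gives the same for $t\le0$. \qed

\end{document}
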